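# A short proof of Koszul duality for the complex wonderful contractad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Lyskov proved that the homology of the wonderful compactifications of complex graphic configuration spaces is a Koszul contractad. They presented this contractad and its Koszul dual, and found the Betti numbers of the modular compactifications attached to complete multipartite graphs. We give an elementary proof of their theorem. One filtration splits the bar complex of the gravity contractad into tensor products of complexes whose homology is at most one-dimensional, because the circle operator is exact. The presentations, the homology of the compactifications and the Hilbert series all follow. We use neither mixed Hodge theory, nor Gröbner bases, nor any prior knowledge of the cohomology of the compactifications.

## 0. Introduction

### 0.1. Motivation

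Getzler [Get94, Get95] discovered that the spaces $\overline{\mathcal M}_{0,n+1}$ and their open parts give rise to two Koszul dual operads, the hypercommutative operad and the gravity operad. In a contractad [Lys], operations are indexed by connected graphs and are composed by contracting connected subgraphs. Khoroshkin and Lyskov [KL] extended Getzler's theory to this setting.

Their proof combines four tools. Gröbner bases give the presentation of the gravity contractad. Deligne's spectral sequence and Hodge purity give the Koszul property. The De Concini–Procesi cohomology ring identifies the homology contractad, and coloured operads give the functional equation.

Other known proofs are of comparable weight. For complete graphs, Dotsenko and Khoroshkin [DK] obtain the Koszul property from a Gröbner basis. Coron [Cor] obtains it for building sets of arbitrary geometric lattices. He starts from the Feichtner–Yuzvinsky rings [FY] and uses either the Leray model of [BDF] or a Gröbner theory developed for the purpose.

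The aim of this paper is to replace the first three tools by one short computation, and the fourth by a count of colourings.

### 0.2. Functional equation for generating series

A *graphic function* $f$ assigns an element of a commutative $\mathbb Q$-algebra to each isomorphism class of connected graphs. Let $\mathsf K_\mu$ be the complete multipartite graph with parts of sizes $\mu_1,\mu_2,\dots$. Write $m_\mu$ and $p_k$ for the monomial symmetric functions and the power sums in $x_1,x_2,\dots$, and put $\mu!=\prod\mu_i!$. The *Young series* of $f$ is

$$F(f)(z)=\sum_{l(\mu)\ge2}f(\mathsf K_\mu)\frac{m_\mu}{\mu!}+\sum_{k\ge1}\sum_{\mu}f(\mathsf K_{(1^k)\cup\mu})\frac{z^k}{k!}\frac{m_\mu}{\mu!}.$$

It is shown in [KL] that $F$ turns the contraction product of graphic functions into composition in $z$. We prove this directly in Theorem 2.2.1.

### 0.3. Wonderful contractad and modular compactifications

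For a graph $\Gamma$ with $n\ge2$ vertices, let $M(\Gamma)$ be its configuration space in $\mathbb C$ modulo affine transformations, and let $\overline M(\Gamma)$ be the wonderful compactification. Homology has rational coefficients. We prove the following theorem of [KL] in full.

**Main Theorem** (Theorems 4.3.1, 4.4.1 and 4.5.1).

- *The contractad $H_\bullet(\overline M)$ is quadratic and Koszul. It is the contractad $\mathsf{Hyper}$ with symmetric generators $\nu_\Gamma$ of degree $2(n-2)$, for $n\ge2$, and relations*
$$\sum_{G\supset e}\nu_{\Gamma/G}\circ_G\nu_{\Gamma|_G}=\sum_{G\supset e'}\nu_{\Gamma/G}\circ_G\nu_{\Gamma|_G}.\tag{H}$$
*Here $e,e'$ are edges of $\Gamma$ and $G$ runs over proper tubes.*

- *Its Koszul dual is, up to suspension, the gravity contractad $\mathsf{Grav}\cong H_{\bullet-1}(M)$, whose compositions are transposed to Poincaré residues. This contractad has symmetric generators $\lambda_\Gamma$ of degree $1$, for $n\ge2$, and relations*
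$$\sum_{e}\lambda_{\Gamma/e}\circ_e\lambda_{\Gamma|_e}=0,\qquad \sum_{e\subset G}\lambda_{\Gamma/e}\circ_e\lambda_{\Gamma|_e}=\lambda_{\Gamma/G}\circ_G\lambda_{\Gamma|_G}.\tag{G}$$
*Here $n\ge3$, and $G$ is any proper tube with at least three vertices.*

- *The Young series of the polynomials $\sum_i\dim H^{2i}(\overline{\mathcal M}_{0,\mathsf K_\mu}(\mathbb C))\,q^i$, with the one-vertex graph contributing $z$, is the compositional inverse in $z$ of*
$$\mathsf G(z)=\frac{q}{q-1}z-\frac1{q(q-1)}\left[\Big(1+z+\sum_{k\ge1}\frac{p_k}{k!}\Big)^q-1-\sum_{k\ge1}\frac{p_kq^k}{k!}\right].$$

The theorem of [KL] on the real locus is a separate result and is not treated here.

Our proof computes the bar homology of $\mathsf{Grav}$ first, using only the topology of hyperplane complements. The dual of this bar complex is the first page of the spectral sequence of the stratification of $\overline M(\Gamma)$. The computation forces that sequence to degenerate, and so yields the homology of $\overline M(\Gamma)$ together with its presentation.

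Several ingredients are borrowed.

- The description of $\mathsf{Grav}$ as the kernel of an exact operator is Getzler's [Get94]. For operads it is compared with the residue description in [DH].
- Khoroshkin, Markarian and Shadrin [KMS] resolve the gravity operad by copies of the Gerstenhaber operad.
- The link between the spectral sequence of strata and bar constructions appears in [KSV] and [DV].
- Degenerating a bar complex by a filtration goes back to Priddy [Pri].
- The pairs counted in Theorem 4.2.4 also index the monomial basis of [FY]. Recursions for Hilbert series are derived from that basis in [EFMPV].

What we believe to be new is the filtration of §4.2, and the reduction of the whole theorem to the exactness of the circle operator.

### 0.4. Structure of the paper

In §1 we recall contractads and the standard Koszul criterion. In §2 we prove the composition rule for Young series. In §3 we recall the wonderful compactifications and compare them with the modular ones. The Main Theorem is proved in §4, and its core is §4.2.

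## 1. Contractads

This section fixes notation, following [Lys].

### 1.1. Graphs and trees

A graph $\Gamma=(V,E)$ is finite, simple and connected, and $n=|V|\ge1$. The one-vertex graph is $\mathsf P_1$. A *tube* is a nonempty set $G\subset V$ whose induced subgraph $\Gamma|_G$ is connected. It is *nontrivial* if $|G|\ge2$. We write $I\vdash\Gamma$ for a partition of $V$ into tubes. The simple graphs obtained by contracting the blocks of $I$, or the single tube $G$, are $\Gamma/I$ and $\Gamma/G$.

A *graphical collection* assigns a graded vector space to each graph, functorially in isomorphisms. A *contractad* is a monoid for the associative product

$$(P\circ Q)(\Gamma)=\bigoplus_{I\vdash\Gamma}P(\Gamma/I)\otimes\bigotimes_{G\in I}Q(\Gamma|_G).$$

It is determined by its compositions $\circ_G\colon P(\Gamma/G)\otimes P(\Gamma|_G)\to P(\Gamma)$. Our contractads have finite-dimensional components and $P(\mathsf P_1)=\mathbb Q$. We write $\overline P$ for the part supported on graphs with $n\ge2$.

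For $n\ge2$, a *tree* in $\Gamma$ is a set $T$ of nontrivial tubes that contains $V$ and in which any two tubes are nested or disjoint. Its root is $V$. Every other $G\in T$ has a *parent* $G^+$, the smallest member of $T$ that strictly contains it. Contracting the children of $G$ in $\Gamma|_G$ gives a graph $\Gamma^T_G$ with $n^T_G\ge2$ vertices, and

$$\sum_{G\in T}(n_G^T-1)=n-1.$$

Choosing a tree that contains a given tree $S$ amounts to choosing a tree in each graph $\Gamma^S_G$, $G\in S$.

### 1.2. Koszul duality

The bar complex of $P$ has $\mathsf BP(\mathsf P_1)=\mathbb Q$ and, for $n\ge2$,

$$\mathsf BP(\Gamma)=\bigoplus_T\bigotimes_{G\in T}s\overline P(\Gamma^T_G),$$

where $s$ raises degrees by one. The differential is a sum over the non-root members $G$ of $T$. The corresponding term removes $G$ and composes its label into the label of $G^+$, by the rule $s\alpha\otimes s\beta\mapsto(-1)^{|\alpha|}s(\alpha\circ_G\beta)$ with Koszul signs. The cobar construction $\Omega$ is defined dually. For every $P$, the counit $\Omega\mathsf BP\to P$ is a quasi-isomorphism [Lys, §3].

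Suppose that $P$ is weight graded, with $\overline P$ in positive weights. The *syzygy degree* of a labelled tree is the total weight of its labels minus $|T|$. The differential raises it by one. Let $C\subset\mathsf BP$ be the subcocontractad of cycles of syzygy degree zero. A quadratic contractad $P$ is *Koszul* if $C\to\mathsf BP$ is a quasi-isomorphism. Its *Koszul dual* is $C^*$, up to suspension.

Let $\gamma$ be the composition map from two-vertex trees labelled by $P^{(1)}$ to $P^{(2)}$. The next criterion is standard.

**Lemma 1.2.1.** *Suppose that the homology of $\mathsf BP$ is concentrated in syzygy degree zero. Then $P$ and $C^*$ are quadratic, Koszul and dual to each other. Up to shifts, their generators are $P^{(1)}$ and its dual, and their relations are $\ker\gamma$ and $\operatorname{im}\gamma^*$.*

*Proof.* Filtering by the number of vertices shows that $\Omega$ preserves the quasi-isomorphism $C\to\mathsf BP$. Hence $\Omega C\to P$ is a quasi-isomorphism. In syzygy degree zero, the homology of $\Omega C$ is the free contractad on $P^{(1)}$ modulo the ideal generated by $\ker\gamma$. This gives the claims about $P$.

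The contractad $C^*$ is the cokernel of the transposed bar differential, so it has the stated presentation. Finally, $\mathsf B(C^*)=(\Omega C)^*$ has homology $P^*$, placed in syzygy degree zero. ∎

## 2. Hilbert series

In this section we read Young series as exponential generating functions of coloured sets.

### 2.1. Graphic functions

The contraction product of graphic functions is

$$(f*g)(\Gamma)=\sum_{I\vdash\Gamma}f(\Gamma/I)\prod_{G\in I}g(\Gamma|_G).$$

It is linear in $f$. Its unit $\varepsilon$ equals $1$ on $\mathsf P_1$ and $0$ on all other graphs.

### 2.2. Complete multipartite graphs

A colouring $c\colon V\to\{0,1,2,\dots\}$ defines a graph $\mathsf K(c)$, in which distinct vertices are adjacent unless they share a positive colour. Call $c$ *good* if $V$ is nonempty and $c$ is not constant with a positive value. Putting $x_0=z$, the definition of the Young series becomes

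$$F(f)=\sum_{n\ge1}\frac1{n!}\sum_{c\text{ good on }[n]}f(\mathsf K(c))\prod_{v\in[n]}x_{c(v)}.$$

**Theorem 2.2.1.** *If $g(\mathsf P_1)=1$, then $F(f*g)(z)=F(f)\big(F(g)(z)\big)$.*

*Proof.* A tube of $\mathsf K(c)$ is either a singleton of positive colour or a set on which $c$ is good. A tube of the second kind is adjacent to every vertex outside it. Given $I\vdash\mathsf K(c)$, let blocks of the first kind keep their colour, and give the other blocks colour $0$. The resulting colouring $c'$ of $I$ satisfies $\mathsf K(c)/I=\mathsf K(c')$, and it is good exactly when $c$ is good.

So a pair $(c,I)$ with $c$ good consists of the following data:

- a set partition of $[n]$;
- a good colouring $c'$ of its blocks, in which the blocks of positive colour are singletons;
- a good colouring of each block of colour $0$.

Weight each block $G$ by $g(\mathsf K(c)|_G)\prod_{v\in G}x_{c(v)}$. Blocks of colour $i>0$ then have exponential generating function $y_i=x_i$, and blocks of colour $0$ have $y_0=F(g)$. Ordering the $k$ blocks and using the product rule for exponential generating functions, we get

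$$F(f*g)=\sum_{k\ge1}\frac1{k!}\sum_{c'\text{ good on }[k]}f(\mathsf K(c'))\prod_{b\in[k]}y_{c'(b)}.\qquad∎$$

**Example 2.2.2.** Clearly $F(\varepsilon)=z$. Let $\theta_t(\Gamma)=t^n$ and $\sigma(t)=\sum_{k\ge1}p_kt^k/k!$. Summing over all colourings and removing those that are not good gives

$$F(\theta_t)=e^{t(z+p_1)}-1-\sigma(t).$$

## 3. Wonderful contractad and modular compactifications

This section collects the geometry we need. It involves no homology.

### 3.1. Wonderful contractad

Let $X(\Gamma)$ be the space of functions $x\colon V\to\mathbb C$ that take distinct values on adjacent vertices. For $n\ge2$, put $M(\Gamma)=X(\Gamma)/\mathrm{Aff}_1(\mathbb C)$. The variety $\overline M(\Gamma)$ is the closure of $M(\Gamma)$ in

$$\prod_J\mathbb P(\mathbb C^J/\text{constants}),$$

where $J$ runs over nontrivial tubes. By convention, $\overline M(\mathsf P_1)$ is a point. We use the following description, due to De Concini and Procesi [DCP, §§3–4]; see [Lys, §2.6] for the graphic case.

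**(W1)** The variety $\overline M(\Gamma)$ is smooth and projective, of dimension $n-2$. The complement of $M(\Gamma)$ is a simple normal crossings divisor, with components $D_G$ indexed by proper nontrivial tubes.

**(W2)** The resulting strata are the products $M_T=\prod_{G\in T}M(\Gamma^T_G)$, indexed by trees. Their closures are
$$\overline M_T=\bigcap_{G\in T\setminus\{V\}}D_G=\prod_{G\in T}\overline M(\Gamma_G^T).$$
The inclusions of these closures are the compositions of the contractad $\overline M$.

**(W3)** The $J$-coordinate of a point $(x_G)_{G\in T}\in M_T$ is $x_G|_J$. Here $G$ is the smallest member of $T$ containing $J$, and $x_G$ is viewed as a function on $G$.

We also need a chart along $D_G$. Choose adjacent vertices $u,u'\in G$, and a vertex $v\notin G$ adjacent to $G$. Represent points of $M(\Gamma/G)$ by functions $y$ on $V$ with $y|_G=0$ and $y_v=1$. Represent points of $M(\Gamma|_G)$ by functions $w$ on $V$ that vanish outside $G$ and satisfy $w_u=0$, $w_{u'}=1$.

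**Lemma 3.1.1.** *The map $(t,y,w)\mapsto y+tw$ extends to an open embedding of a neighbourhood of $\{t=0\}$ into $\overline M(\Gamma)$. At $t=0$ it is the inclusion of the stratum $M(\Gamma/G)\times M(\Gamma|_G)$.*

*Proof.* The $J$-coordinate is $w|_J$ if $J\subset G$, and $(y+tw)|_J$ otherwise. These functions are nonconstant near $t=0$, and at $t=0$ they agree with (W3).

The $V$-coordinate $x$, normalized by $x_u=0$ and $x_v=1$, recovers $y$ and $t=x_{u'}$. The $G$-coordinate recovers $w$. So the map has a holomorphic left inverse, and its source and target have the same dimension. ∎

### 3.2. Modular compactifications

Consider a stable rational curve with marked points $1,\dots,n,\infty$. To each component attach the set $G$ of marked points other than $\infty$ that lie on it or beyond it, as seen from $\infty$. These sets form a tree $T$ in the complete graph $\mathsf K_n$, and the component itself gives a configuration $x_G$. This is the classical isomorphism $\overline{\mathcal M}_{0,n+1}\cong\overline M(\mathsf K_n)$ [DCP].

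Now let $\Gamma$ be a connected complete multipartite graph on $[n]$, with $n\ge2$. Contract every component whose set $G$ contains no edge of $\Gamma$. The root component is never contracted. When several components are smoothed into one, the new component inherits the largest of their sets, so it is contracted exactly when all of them were. These two properties say that the rule is an extremal assignment in the sense of Smyth.

Therefore the contracted curves form a proper algebraic space $\overline{\mathcal M}_{0,\Gamma}$ [Smy, Theorems 1.9 and 1.21]. This is the modular compactification studied in [KL]. Contraction defines a surjective morphism $\pi\colon\overline{\mathcal M}_{0,n+1}\to\overline{\mathcal M}_{0,\Gamma}$ [MSAX, §3].

**Proposition 3.2.1.** *The spaces $\overline{\mathcal M}_{0,\Gamma}(\mathbb C)$ and $\overline M(\Gamma)$ are homeomorphic.*

*Proof.* Forgetting the coordinates $J$ that are not tubes of $\Gamma$ gives a map $\rho\colon\overline M(\mathsf K_n)\to\overline M(\Gamma)$. Its image is closed and dense, so it is surjective.

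In $\Gamma$, a set with at least two vertices is a tube exactly when it contains an edge. For a point $x=(x_G)_{G\in T}$, let $T'\subset T$ consist of the sets that contain an edge. Then $T'$ is a tree in $\Gamma$. The isomorphism class of the curve $\pi(x)$ is exactly the datum of $T'$ and $(x_G)_{G\in T'}$.

For $G\in T'$, two vertices of $\Gamma^{T'}_G$ have the same value under $x_G$ only if they lie in a common edgeless child of $G$. Hence $(x_G)_{G\in T'}$ is a point of $M_{T'}$. The smallest member of $T$ containing a nontrivial tube belongs to $T'$, so by (W3) this point is $\rho(x)$.

Thus $\pi$ and $\rho$ have the same fibres. Both are continuous surjections from a compact space to a Hausdorff space, so both are quotient maps. ∎

## 4. Homology of the complex wonderful contractad

We first realize the gravity contractad inside an exterior algebra, and then compute its bar homology. The three parts of the Main Theorem are deduced from that computation.

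### 4.1. Homology of configuration spaces

For each edge $e=uv$, with any choice of direction, put $\ell_e=x_u-x_v$. These functions define a map $\ell\colon X(\Gamma)\to(\mathbb C^*)^E$. The homology of the target is the exterior algebra $\Lambda(\mathbb Q^E)$ on the edges. Put $A(\Gamma)=H_\bullet(X(\Gamma))$. We use two theorems of Brieskorn [Bri]; see also [OT, §5.4].

**(B1)** The forms $\omega_e=\frac1{2\pi i}\,d\log\ell_e$ generate the ring $H^\bullet(X(\Gamma))$. Equivalently, $\ell_*$ embeds $A(\Gamma)$ in $\Lambda(\mathbb Q^E)$.

**(B2)** The inclusions $X(\Gamma)\subset\prod_{G\in I}X(\Gamma|_G)$ induce isomorphisms
$$A_k(\Gamma)\cong\bigoplus_{I\vdash\Gamma,\ |I|=n-k}H_k\Big(\prod_{G\in I}X(\Gamma|_G)\Big).$$

The product of the forms $\omega_e$ along a cycle vanishes, because the corresponding $\ell_e$ are linearly dependent. So every monomial occurring in an element of $A(\Gamma)$ is a forest. In particular, $A(\Gamma)$ lives in degrees at most $n-1$. Also, (B2) gives $A_1(\Gamma)=\mathbb Q^E$.

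The collection $A$ is the Gerstenhaber contractad, that is, the homology of the little disks contractad [Lys]. In terms of centres, insertion of disks is the map $(y,w)\mapsto y+tw$. Here $y\in X(\Gamma/G)$, $w\in X(\Gamma|_G)$, and $t>0$ is small relative to the cycles being composed.

If $e\subset G$, then $\ell_e(y+tw)=t\,\ell_e(w)$. Otherwise $\ell_e(y+tw)$ is close to $\pm\ell_{\bar e}(y)$, where $\bar e$ is the image of $e$ in $\Gamma/G$. Therefore

$$\alpha\circ_G\beta=\alpha^\uparrow\wedge\beta,\tag{4.1}$$

where $\uparrow$ is the algebra map sending an edge of $\Gamma/G$ to the sum of the edges above it.

Put $\mathbf 1_G=\sum_{e\subset G}e$ and $\lambda_\Gamma=\mathbf 1_V$, so that

$$\lambda_\Gamma=\lambda_{\Gamma/G}^\uparrow+\mathbf 1_G.\tag{4.2}$$

The fundamental class of the circle of rotations acts on $A(\Gamma)$ by $\Delta\alpha=\lambda_\Gamma\wedge\alpha$. By (4.1) and (4.2), $\Delta$ is a derivation.

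**Definition 4.1.1.** The *gravity contractad* is $\mathsf{Grav}=\ker\Delta\subset A$, weight graded by homological degree.

For $n\ge2$, normalizing a configuration along one edge gives $X(\Gamma)\cong\mathbb C\times\mathbb C^*\times M(\Gamma)$. By the Künneth formula, $\Delta$ is exact on $A(\Gamma)$, and there is an isomorphism

$$\kappa\colon H_{\bullet-1}(M(\Gamma))\to\mathsf{Grav}(\Gamma),\qquad\kappa(a)=\Delta\hat a,$$

where $\hat a\in A(\Gamma)$ is any lift of $a$. In particular,

$$\mathsf{Grav}_0(\Gamma)=0,\qquad \mathsf{Grav}_1(\Gamma)=\mathbb Q\lambda_\Gamma,\qquad \mathsf{Grav}_2(\Gamma)=\lambda_\Gamma\wedge\mathbb Q^E\cong\mathbb Q^E/\mathbb Q\lambda_\Gamma.$$

Let $\tau_G\colon H_k(M(\Gamma/G)\times M(\Gamma|_G))\to H_{k+1}(M(\Gamma))$ be the Leray coboundary. It replaces each point of a cycle by a small circle around $D_G$, and it is the transpose of the Poincaré residue.

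**Lemma 4.1.2.** *We have $\kappa\,\tau_G(a\times b)=(-1)^{|a|}\,\kappa(a)\circ_G\kappa(b)$.*

*Proof.* By Lemma 3.1.1, $\tau_G(a\times b)$ is swept out by $y+tw$, where $t$ runs over a small circle and $y,w$ run over $a,b$. The formulas for $\ell_e$ above show that this cycle has class $\mathbf 1_G\wedge\hat a^\uparrow\wedge\hat b$ in $X(\Gamma)$. By (4.2),

$$\lambda_\Gamma\wedge\mathbf 1_G\wedge\hat a^\uparrow\wedge\hat b=(-1)^{|a|}(\lambda_{\Gamma/G}\wedge\hat a)^\uparrow\wedge(\mathbf 1_G\wedge\hat b).\qquad∎$$

### 4.2. The bar complex of the gravity contractad

Define the *corank* of an element of $A_k(\Gamma)$ to be $n-1-k$. Corank is nonnegative and adds under composition. Let $A^j$ be the part of corank $j$, and put

$$L=A^0,\qquad N^j=\overline{\mathsf{Grav}}\cap A^j.$$

Then $L$ is a subcontractad. (It is the shifted Lie contractad, but we do not need this.)

Since $\Delta$ lowers corank by one, it kills $L$. Hence $N^0=\overline L$, and $\Delta$ commutes with the right action of $L$. Exactness of $\Delta$ gives exact sequences of right $L$-modules

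$$0\to N^{j+1}\to A^{j+1}\xrightarrow{\ \Delta\ }N^j\to0\qquad(j\ge0).\tag{4.3}$$

On $\mathsf P_1$ all three terms vanish.

**Lemma 4.2.1.** *The right $L$-module $A^j$ is free. More precisely, composing the elements $1\in A_0(\Gamma/I)$ with elements of $L$ gives an isomorphism*

$$\bigoplus_{I\vdash\Gamma,\ |I|=j+1}\ \bigotimes_{G\in I}L(\Gamma|_G)\cong A^j(\Gamma).$$

*Proof.* By (4.1), the map sends $\bigotimes\beta_G$ to $\bigwedge\beta_G$. Every monomial of this element is a forest whose components are the blocks of $I$.

The $I'$-component of (B2) deletes the monomials that have an edge joining two blocks of $I'$. For $|I'|=|I|$, it therefore kills $\bigwedge\beta_G$ unless $I'=I$, in which case it returns $\bigotimes\beta_G$. So our map is inverse to (B2). ∎

For a right $L$-module $Q$, let $R(Q)=Q\circ\mathsf BL$ be its one-sided bar complex. It is spanned by trees whose root is labelled by $Q$ and whose other vertices are labelled by $s\overline L$. Here the root is allowed to have a single input. The differential composes one non-root label into its parent. We grade $R(Q)$ by the number of non-root vertices. The functor $R$ is exact.

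**Lemma 4.2.2.** *The complex $R(A^j)(\Gamma)$ is acyclic unless $n=j+1$.*

*Proof.* First let $j=0$ and $n\ge2$. The trees whose root has several inputs form a subcomplex of $R(L)(\Gamma)$. In each remaining tree the root is labelled by the identity and has one child. Contracting the edge between them maps the span of these trees isomorphically onto that subcomplex. So $R(L)(\Gamma)$ is the cone of an isomorphism, and is acyclic.

For general $j$, Lemma 4.2.1 gives an isomorphism of complexes

$$R(A^j)(\Gamma)\cong\bigoplus_{|I|=j+1}\ \bigotimes_{G\in I}R(L)(\Gamma|_G).$$

A summand is acyclic as soon as $I$ has a nontrivial block. ∎

**Proposition 4.2.3.** *If $j>n-2$, then $R(N^j)(\Gamma)=0$. If $0\le j\le n-2$, its homology is one-dimensional and is supported on trees all of whose labels have weight one.*

*Proof.* Elements of $\overline{\mathsf{Grav}}$ have positive degree, so $N^j$ vanishes on graphs with fewer than $j+2$ vertices. This gives the first claim. It also shows that $R(N^{n-2})(\Gamma)=\mathbb Q\lambda_\Gamma$, placed in degree $0$.

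For $j<n-2$, the complex $R(A^{j+1})(\Gamma)$ is acyclic. So (4.3) gives

$$H_i\big(R(N^j)(\Gamma)\big)\cong H_{i-1}\big(R(N^{j+1})(\Gamma)\big).$$

By descending induction on $j$, the homology is one-dimensional and lies in degree $n-2-j$.

A tree in this degree has $n-1-j$ vertices. Its labels have positive weights, and their total weight is also $n-1-j$. So each weight equals one. ∎

**Theorem 4.2.4.** *For $n\ge2$, the homology of $\mathsf B\,\mathsf{Grav}(\Gamma)$ is concentrated in syzygy degree zero. Its dimension in total corank $r$ is the number of pairs $(S,j)$, where $S$ is a tree and $j\colon S\to\mathbb Z$ satisfies*

$$0\le j(V)\le n^S_V-2,\qquad 1\le j(G)\le n^S_G-2\ \ (G\ne V),\qquad\sum_{G\in S}j(G)=r.$$

*Proof.* Consider a tree $T$ whose label at $G$ has corank $j(G)$, and put

$$\phi=\sum_{G\in T}j(G)\,|G|.$$

Composing the label of $G$ into its parent increases $\phi$ by $j(G)\,(|G^+|-|G|)$. So $\phi$ defines a finite filtration of the bar complex. The associated graded differential keeps exactly the terms with $j(G)=0$, that is, those in which the label of $G$ lies in $L$.

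This differential preserves the tree

$$S=\{V\}\cup\{G\in T: j(G)>0\}$$

and the function $j|_S$. A tree containing $S$ is a choice of one tree in each $\Gamma_G^S$. Hence the summand of the associated graded complex indexed by $(S,j)$ is

$$\bigotimes_{G\in S}s\,R(N^{j(G)})(\Gamma^S_G).$$

By Proposition 4.2.3, this summand vanishes unless $j(G)\le n^S_G-2$ for all $G\in S$. In that case its homology is one-dimensional and has syzygy degree zero. The later differentials of the spectral sequence raise the syzygy degree, so they vanish. ∎

### 4.3. Gravity and hypercommutative contractads

The presentations now reduce to linear algebra in weight two. We grade the Koszul dual of $\mathsf{Grav}$ by twice the corank. This is the double suspension used in [KL].

**Theorem 4.3.1.** *The contractad $\mathsf{Grav}$ is quadratic and Koszul, with generators $\lambda_\Gamma$ and relations* (G). *Its Koszul dual is $\mathsf{Hyper}$, which is Koszul as well.*

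*Proof.* By Theorem 4.2.4, Lemma 1.2.1 applies. The generators $\lambda_\Gamma$ are invariant under automorphisms. So are their duals $\nu_\Gamma$, which have degree $2(n-2)$.

For $n\ge3$, the two-vertex trees form a basis $[G]$ indexed by proper nontrivial tubes. By (4.1) and (4.2), $\lambda_{\Gamma/G}\circ_G\lambda_{\Gamma|_G}=\lambda_\Gamma\wedge\mathbf 1_G$. Thus

$$\gamma[G]=\mathbf 1_G\in\mathbb Q^E/\mathbb Q\lambda_\Gamma.$$

The kernel of $\gamma$ contains the elements $[G]-\sum_{e\subset G}[e]$. Modulo these, every vector is a combination of the $[e]$. Such a combination lies in the kernel exactly when its coefficients are all equal. This gives (G).

The dual of $\mathbb Q^E/\mathbb Q\lambda_\Gamma$ is spanned by the differences $\omega_e-\omega_{e'}$, and

$$\gamma^*(\omega_e-\omega_{e'})=\sum_{G\supset e}[G]^*-\sum_{G\supset e'}[G]^*.$$

This gives (H). ∎

### 4.4. Homology of the wonderful contractad

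**Theorem 4.4.1.** *The assignment $\nu_\Gamma\mapsto[\overline M(\Gamma)]$ defines an isomorphism of contractads $\mathsf{Hyper}\cong H_\bullet(\overline M)$.*

*Proof.* Let $n\ge2$, and let $Y_p\subset\overline M(\Gamma)$ be the union of the strata of complex dimension at most $p$. By Poincaré duality on the strata, the spectral sequence of this filtration has first page

$$E^1_{p,r}=H_{p+r}(Y_p,Y_{p-1})=\bigoplus_{\dim M_T=p}H^{p-r}(M_T).$$

The differential $d^1$ consists of the connecting maps of Gysin sequences. So it is the sum of the Poincaré residues, up to a sign that depends only on $(p,r)$.

The Künneth formula and $\kappa$ identify $\bigoplus_TH_\bullet(M_T)$ with $\mathsf B\,\mathsf{Grav}(\Gamma)$. This identification respects Koszul signs, since $a$ and $s\kappa(a)$ have the same parity. It places $H_k(M_T)$ in syzygy degree $k$ and corank $\dim M_T-k$.

The Leray coboundary from $M_T$ to $M_{T\setminus\{G\}}$ acts on the two factors indexed by $G^+$ and $G$. By Lemma 4.1.2, it is minus the corresponding term of the bar differential. Hence $(E^1,d^1)$ is dual to the bar complex, with syzygy degree $p-r$ and corank $r$.

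By Theorem 4.2.4, $E^2_{p,r}=0$ unless $p=r$. All surviving terms have even total degree, so the sequence degenerates. Thus the odd homology of $\overline M(\Gamma)$ vanishes, and

$$H_{2p}(\overline M(\Gamma))=\operatorname{coker}\big(d^1\colon E^1_{p+1,p}\to E^1_{p,p}\big).$$

This cokernel is the corank $p$ part of the Koszul dual of $\mathsf{Grav}$, which is $\mathsf{Hyper}_{2p}(\Gamma)$.

It remains to match the compositions. The monomial in the generators $\nu$ with underlying tree $T$ corresponds to $1\in H^0(M_T)$, which maps to $[\overline M_T]$. By (W2), this class is the composite along $T$ of the classes $[\overline M(\Gamma^T_G)]$. ∎

Together with Lemma 4.1.2 and Theorem 4.3.1, this proves the first two parts of the Main Theorem.

### 4.5. Hilbert series

Put $h(\Gamma)=\sum_i\dim H^{2i}(\overline M(\Gamma))\,q^i$. By Proposition 3.2.1, the series in the third part of the Main Theorem is $F(h)$.

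**Theorem 4.5.1.** *The series $F(h)$ and $\mathsf G$ are inverse to each other under composition in $z$.*

*Proof.* Put $a(\Gamma)=q+q^2+\dots+q^{n-2}$, which is zero for $n\le2$. Theorems 4.2.4 and 4.4.1 give, for $n\ge2$,

$$h(\Gamma)=\sum_S\big(1+a(\Gamma_V^S)\big)\prod_{G\in S\setminus\{V\}}a(\Gamma^S_G).\tag{4.4}$$

Define $u(\mathsf P_1)=1$, and $u(\Gamma)=\sum_S\prod_{G\in S}a(\Gamma^S_G)$ for $n\ge2$. Removing the root of a tree shows that

$$u=\varepsilon+a*u,\qquad h=\theta_1*u.$$

In the second identity, the one-block partition accounts for the term $a(\Gamma^S_V)$ in (4.4), and the other partitions account for the term $1$.

Summing a geometric progression gives

$$\varepsilon-a=\frac{q}{q-1}\,\theta_1-\frac1{q(q-1)}\,\theta_q.$$

Since $(\varepsilon-a)*u=\varepsilon$, it follows that

$$\varepsilon=\frac q{q-1}\,h-\frac1{q(q-1)}\,\theta_q*u.\tag{4.5}$$

By Theorem 2.2.1 and Example 2.2.2, we have $F(h)=e^{F(u)+p_1}-1-\sigma(1)$. Therefore

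$$F(\theta_q*u)=e^{q(F(u)+p_1)}-1-\sigma(q)=\big(1+F(h)+\sigma(1)\big)^q-1-\sigma(q).$$

Applying $F$ to (4.5) now gives $z=\mathsf G(F(h))$. Both series equal $z$ plus terms of total degree at least two in $z,x_1,x_2,\dots$, so this inverse is two-sided. ∎

**Example 4.5.2.** Take $\Gamma=\mathsf K_4$ in (4.4). The tree $\{V\}$ contributes $1+q+q^2$, and each of the four trees $\{V,G\}$ with $|G|=3$ contributes $q$. All other trees contribute zero. The total is $1+5q+q^2$, which records the Betti numbers of $\overline{\mathcal M}_{0,5}$.
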